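\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{array}
\usepackage[numbers]{natbib}
\usepackage[hidelinks,unicode]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\prv}{\mathrm{prev}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Byte-Pair Encoding Is Not Inherently Sequential:\\
Polylogarithmic Depth and Almost Linear Work\\ for Every Dictionary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
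Byte-pair encoding is defined by a loop that makes one merge at a time. Nidh\"ogg showed that under the merge tables of
several language models one prepended symbol can move token boundaries arbitrarily far, so that a text need not offer
safe places to cut it. Is the tokenization inherently sequential? We show that it is not, for any dictionary. With the
dictionary as part of the input, the problem is in \(\NC\). Our main theorem makes the parallel computation almost as
economical as the sequential one. After polynomial preprocessing of the dictionary alone, and for every
\(\varepsilon > 0\), a text of \(n\) symbols is tokenized exactly with \(O(n^{1+\varepsilon})\) work and, with high
probability, polylogarithmic depth. Neither bound depends on the number of rules, the lengths of the tokens or the reach
of a ripple. The proof rests on a structure theorem about the runs on all substrings of a text at once. Among any
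disjoint blocks of the text, a run behaves exceptionally in only \(O(\log^2 n)\), and in each of the others it follows
one of \(O(n^{\varepsilon})\) histories determined by any boundary it keeps there. Training a dictionary, in contrast, is
P-complete.
\end{abstract}

\section{Introduction}

A byte-pair tokenizer finds the adjacent pair of best rank, merges it, and repeats. Every merge changes which pairs
exist, so the definition does not say how to do two things at once. Parallel implementations cut the input into chunks,
and then either accept wrong tokens at the cuts \citep{kovilur2026} or take care that the result equals the serial one
\citep{zhang2026toktier,zhang2026delta}. \citet{nidhogg2026} determined when safe cuts can be guaranteed. They lie at
bounded distances in every text exactly when the origin radius, the reach of a prepended symbol, is finite (Theorem~8
there), and that radius is infinite for the merge tables of GPT-2, cl100k, o200k and Llama~3. This leaves a more basic
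question. Does the long-range dependence obstruct parallel computation, or does it only obstruct cutting?

For one fixed dictionary the answer follows from known results. The tokenization is computed by a finite transducer
\citep{berglund2024,nidhogg2026}, and a transducer can be run by parallel prefix \citep{ladner1980}. That argument leaves
two things open. The transducer is built from the tokenizations of the dictionary's own words, so it assumes that the
loop has already been run on them. And its cost per symbol grows polynomially with the dictionary, because it carries
every possible state through the text. With \(M\) the length of the longest token, a text can hold on the order of
\(nM^2\) candidate pairs of adjacent tokens, while a sequential tokenizer needs only \(O(\log M)\) time per symbol after
preprocessing \citep{jiang2026,verma2026}.

This paper settles both points. The contributions are:

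\begin{itemize}
\item Tokenization is in \(\NC\) when the dictionary is part of the input (Theorem~\ref{thm:nc}). The rules may come in
any order, and several may produce the same token.
\item After polynomial preprocessing of the dictionary alone, a text is tokenized with \(O(n^{1+\varepsilon})\) work and
depth \((\log n)^{O(1/\varepsilon)}\), or with work \(n^{1+o(1)}\) and depth \(n^{o(1)}\) (Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}). This is the main result. The bounds do not depend on the dictionary. The algorithm is
randomized, but only its depth is left to chance.
\item The runs on the substrings of a text have few histories (Theorem~\ref{thm:few}). Ripples can pass through a block
from both sides and many times over, so a block can be tokenized in many ways. Outside a few exceptional blocks per run,
however, one surviving boundary and one of few signatures determine everything the run has done in the block.
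\item The other half of byte-pair encoding, training, is P-complete (Proposition~\ref{prop:train}).
\end{itemize}

Table~\ref{tab:results} collects the bounds. The algorithm works with a \emph{guide}, a sparse table that predicts each
token from the one before it and is wrong only a few times on any substring. A guide makes it cheap to tokenize
(Section~\ref{sec:guides}). The guides of two halves of the text combine into a guide for the whole with twice the
error, and most of the work goes into bringing that error back down (Section~\ref{sec:building}). The structure theorem
keeps the cost of doing so almost linear. Section~\ref{sec:related} says which ingredients are borrowed.

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
dictionary & work & depth & statement \\
\midrule
part of the input & polynomial in \(N\) & \(O(\log^2 N)\) & Theorem~\ref{thm:nc} \\
preprocessed & \(nM^2 (\log n)^{O(1)}\) & \((\log n)^{O(1)}\) & Corollary~\ref{cor:lattice} \\
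preprocessed & \(O(n^{1+\varepsilon})\) & \((\log n)^{O(1/\varepsilon)}\) & Corollary~\ref{cor:main} \\
preprocessed & \(n \cdot 2^{O(\log^{2/3} n)}\) & \(2^{O(\log^{2/3} n)}\) & Corollary~\ref{cor:main} \\
\bottomrule
\end{tabular}
\caption{Exact tokenization of \(n\) symbols under an arbitrary dictionary, with \(N\) the size of text and dictionary
together and \(M\) the length of the longest token. The first two rows are deterministic. In the last two the depth holds
with high probability.}
\label{tab:results}
\end{table}

\section{Semantics}\label{sec:semantics}

A dictionary \(D\) is a list of \(m\) rules \((u, v)\), pairs of nonempty strings. The \emph{rank} of a rule is its place
in the list, and its \emph{product} is \(uv\). The size \(\|D\|\) is the size of the alphabet plus the total length of
the rules. The tokenization \(\T^D(w)\) starts from the symbols of \(w\) and merges the leftmost adjacent pair of least
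rank for as long as some pair is a rule. This is Definition~3 of \citet{berglund2023}. It is the semantics of
\citet{nidhogg2026}, who shows that it also captures the rank merge of \texttt{tiktoken}, and that it agrees with one
pass per rule when every producer of a token precedes its consumers. We do not assume that condition.

Fix a text \(w = w_1 \cdots w_n\) with \(n \ge 2\). Its \emph{positions} are \(0, \dots, n\), and the \emph{span}
\((i, j)\) spells \(w[i{:}j] = w_{i+1} \cdots w_j\). We describe a tokenization of a span by its set of
\emph{boundaries}, the two ends included. Its tokens are the spans between consecutive boundaries, and a merge deletes a
boundary.

\begin{definition}[Runs, times and states]\label{def:state}
A boundary \(k\) with neighbors \(i < k < j\) has the \emph{key} \((r, k)\) if \(r\) is the least rank of a rule equal to
\((w[i{:}k], w[k{:}j])\), and no key if there is no such rule. Number the possible keys \(1, \dots, \Theta\) in
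lexicographic order, and let \(k(\theta)\) be the position in key \(\theta\). The \emph{run} on \((p, q)\) starts from
\(\{p, \dots, q\}\) and repeatedly deletes the boundary of least key. For \(0 \le \theta \le \Theta\), let
\(S_\theta(p, q)\) be its set of boundaries at the first moment at which no key is at most \(\theta\). Such a set,
together with \(\theta\), is a \emph{state at time} \(\theta\). The passage from time \(\theta - 1\) to time \(\theta\)
is \emph{step} \(\theta\).
\end{definition}

The \emph{final state} \(S(p, q) = S_\Theta(p, q)\) describes \(\T^D(w[p{:}q])\). We allow \(S_\theta(p, p) = \{p\}\). A
\emph{range} of a set of positions is a subset consisting of consecutive elements of it.

The next lemma is the projection lemma and the adjacency theorem of \citet[Lemma~8 and Theorem~2]{nidhogg2026}, the
latter due to \citet{vieira2025} and \citet{vanantwerpen2024}. We need them at every time, so we give the proof.

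\begin{lemma}[Projection and gluing]\label{lem:proj}
Fix a time \(\theta\).
\begin{enumerate}
\item[(a)] If \(p' \le q'\) lie in \(S_\theta(p, q)\), then \(S_\theta(p', q') = S_\theta(p, q) \cap [p', q']\).
\item[(b)] A set of at least three positions is a state at time \(\theta\) exactly when every three consecutive elements
of it are. In particular, if the last token of one state at time \(\theta\) is the first token of another, their union is
a state at time \(\theta\).
\end{enumerate}
\end{lemma}

\begin{proof}
Stop all runs at time \(\theta\). As long as \(p'\) and \(q'\) are present, a boundary deleted between them has its
neighbors in \([p', q']\) and has the least key there. These deletions are therefore an initial part of the run on
\((p', q')\). If \(p'\) and \(q'\) survive, no key at most \(\theta\) is left between them, and the initial part is the
whole stopped run. This proves (a) and one direction of (b).

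For the other, let every three consecutive elements of \(c_0 < \dots < c_r\) be a state, and run on \((c_0, c_r)\).
Suppose \(c_i\) is the first of them to be deleted. At that moment \(c_{i-1}\) and \(c_{i+1}\) are present, so the run on
\((c_{i-1}, c_{i+1})\) deletes \(c_i\) too, a contradiction. Hence all \(c_i\) survive, and by (a) nothing between them
does.
\end{proof}

Three consequences are used throughout. A range of a state is a state. If \(p, q\) lie in a state \(X\), then
\(S_\theta(p, q) \subseteq X\) from the time of \(X\) on. And a token determines its own past, since at earlier times the
boundaries inside it are those of the run on that token alone.

\begin{lemma}[One step]\label{lem:step}
Step \(\theta\) of the run on \((p, q)\) deletes nothing unless \(p < k(\theta) < q\). If it deletes anything, it deletes
\(k(\theta)\) first, and each further deletion removes an end of the token created by the preceding one. The deleted
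boundaries thus form a range of \(S_{\theta-1}(p, q)\).
\end{lemma}

\begin{proof}
At time \(\theta - 1\) all keys are at least \(\theta\), and only \(k(\theta)\) can have the key \(\theta\). A deletion
changes only the keys of the two ends of the token it creates, so all other keys stay above \(\theta\) during the step.
\end{proof}

A step is an episode in the sense of \citet[Appendix~B]{nidhogg2026}.

We count work and depth on a PRAM with concurrent reads and exclusive writes, with words of \(O(\log(n + \|D\|))\) bits,
and use sorting, prefix sums and pointer jumping freely \citep{jaja1992}. Logarithms are binary unless a base is given.
The notation \(\Ot\) hides a factor \((\log n)^{O(1)}\) that does not depend on \(D\). The \emph{windows} of the text are
\([0, n]\) and, recursively, the two halves of every window of two symbols or more. The halves share their midpoint.

\section{Every dictionary is in NC}\label{sec:nc}

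\begin{theorem}[Dictionary in the input]\label{thm:nc}
Given \(D\) and \(w\), with \(N = n + \|D\|\), all states \(S_\theta(p, q)\), and so \(\T^D(w)\), are computed
deterministically with polynomial work and depth \(O(\log^2 N)\).
\end{theorem}

\begin{proof}
First compute the key of every triple \(i < k < j\). Then, from the smallest windows up, tabulate \(S_\theta(p, q)\) for
all \(\theta\) and all \(p, q\) in the window, with the predecessor and the successor of every boundary.

Let a window have the midpoint \(c\), let both halves be tabulated, and let \(p < c < q\). At time \(\theta\) let \(i\)
be the last boundary at or before \(c\) and \(j\) the first at or after \(c\). By Lemma~\ref{lem:proj},
\[
S_\theta(p, q) = S_\theta(p, i) \cup S_\theta(j, q),
\]
and both sets on the right are in the tables. By Lemma~\ref{lem:step}, at any moment of step \(\theta + 1\) the current
set is this union less the boundaries strictly inside \((a, b)\), the token the step has created most recently. So
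\((\theta, i, j, a, b)\) describes the moment, with \((a, b)\) blank at the start of a step.

The next deletion in the step can only be that of \(k(\theta + 1)\), of \(a\) or of \(b\), and constantly many lookups
decide it. If none is due the step ends. Then \((i, j)\) becomes \((a, b)\) if \(a < c < b\), and is unchanged otherwise.
The run is thus a walk of at most \(\Theta + n\) moves along a function on polynomially many descriptions. Pointer
jumping finds the whole walk in depth \(O(\log N)\), for all \((p, q)\) at once. There are \(O(\log n)\) levels of
windows.
\end{proof}

The proof reads nothing but the keys. It therefore applies to any process that repeatedly merges the leftmost cheapest
pair of adjacent segments of a line, for any cost that depends on the two segments and can be compared in \(\NC\).

\subsection{The tables}\label{sec:tables}

Let \(\cF\) be the set of nonempty factors of the symbols and the products. Every token spells a word of \(\cF\). Up to a
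shift, \(S_\theta(i, j)\) depends only on the word \(w[i{:}j]\) and on the \emph{local time}, which consists of the rank
in \(\theta\) and the offset \(k(\theta) - i\), clipped to \([0, j - i]\). \emph{Preprocessing} \(D\) means computing the
following tables.
\begin{enumerate}
\item[(T1)] A name for every word of \(\cF\), and for every two names the name of the concatenation if it lies in
\(\cF\).
\item[(T2)] For every \(x \in \cF\) and every interval of its inner positions, the positions of the interval that the run
on \(x\) deletes, sorted by the local time of the step that deletes them.
\item[(T3)] For every \(x \in \cF\), every local time and every \(s \in \cF\), the list of the nonempty prefixes \(y\) of
\(x\) that end at a boundary of \(x\) at that time and have \(\T^D(sy) = s \mid y\). The same list with no \(s\) and the
condition \(\T^D(y) = y\), and the mirror images of both.
\end{enumerate}
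The tables have polynomial size and do not depend on the text. By Theorem~\ref{thm:nc} they are computed in \(\NC\). From
here on they are given.

On receiving the text we name, by doubling, all spans of length a power of two that spell a word of \(\cF\). This takes
\(\Ot(n)\) work and \(\Ot(1)\) depth. As \(\cF\) is closed under factors, any span is then named, or found to lie outside
\(\cF\), by \(O(\log n)\) lookups.

\begin{lemma}[Rewinding]\label{lem:rewind}
Let \(J \subseteq [p, q]\) be an interval of positions with \(1 \le |S_\theta(p, q) \cap J| \le \beta\). Given the tokens
of \(S_\theta(p, q)\) that meet \(J\), the least time \(\tau\) with \(|S_\tau(p, q) \cap J| \le \beta\) and the state
\(S_\tau(p, q) \cap J\) are computed with \(\Ot(\beta)\) work and \(\Ot(1)\) depth.
\end{lemma}

\begin{proof}
If \(|J| \le \beta\), then \(\tau = 0\). Otherwise the positions of \(J\) that are missing at time \(\theta\) lie inside
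at most \(\beta + 1\) tokens, and (T2) gives their deletion times as that many sorted arrays. The time \(\tau\) is the
\((\beta - |S_\theta(p, q) \cap J| + 1)\)th largest entry of the arrays. It is selected in \(O(\log n)\) rounds, each of
which discards a quarter of the remaining entries by comparison with the weighted median of the medians of the arrays.
The positions deleted after \(\tau\) are then read off the arrays.
\end{proof}

\section{Few histories}\label{sec:few}

A \emph{block} is an interval \(W = \{x, \dots, y\}\) of positions. Let \(X\) be a state at time \(\theta_X\) with ends
\(p\) and \(q\). It \emph{crosses} \(W\) if \(p < x\), \(y < q\) and \(X \cap W \ne \emptyset\). Its \emph{history} in
\(W\) is the sequence of the sets \(S_\theta(p, q) \cap W\) for \(\theta \le \theta_X\). Two states have \emph{the same
history} in \(W\) if these sets agree up to the smaller of their two times.

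\begin{theorem}[Few histories]\label{thm:few}
Let \(\gamma \ge 2\), \(\lambda = \lfloor \log_\gamma n \rfloor\) and \(\Delta = (2\lambda + 1)4^\lambda\). There is
\(h = O(\gamma^2 \log^2 n)\) such that, for every dictionary and every text of \(n\) symbols, some of the pairs
\((X, W)\) with \(X\) crossing \(W\) can be called \emph{quiet}, and each quiet pair given one of \(\Delta\)
\emph{signatures}, with the following properties.
\begin{enumerate}
\item[(a)] Among any pairwise disjoint blocks that a state \(X\) crosses, all but at most \(h\) form a quiet pair with
\(X\).
\item[(b)] If \((X, W)\) and \((X', W)\) are quiet, have the same signature and share a boundary in \(W\), then \(X\) and
\(X'\) have the same history in \(W\).
\end{enumerate}
\end{theorem}

For a large constant \(\gamma\) this gives \(O(n^\varepsilon)\) signatures and \(O(\log^2 n)\) exceptions. The proof
weighs a token by the number of left contexts and of right contexts that produce it. These weights only serve the
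analysis, and the algorithm never computes them.

For a token \(t = (i, j)\) of some state at time \(\theta\), put
\begin{align*}
A(t, \theta) &= \{p \le i : t \text{ is the last token of } S_\theta(p, j)\}, \\
B(t, \theta) &= \{q \ge j : t \text{ is the first token of } S_\theta(i, q)\}.
\end{align*}
These sets contain \(i\) and \(j\) respectively, so each has between \(1\) and \(n\) elements.

\begin{lemma}[Weights]\label{lem:weights}
The following hold, and so do their mirror images for \(B\).
\begin{enumerate}
\item[(i)] If \(t\) equals or precedes \(t'\) in a state at time \(\theta\), then
\(A(t, \theta) \subseteq A(t', \theta)\).
\item[(ii)] If the token \(t\) of a run at time \(\theta\) lies inside its token \(t'\) at a time \(\theta' \ge \theta\),
then \(A(t', \theta') \subseteq A(t, \theta)\).
\item[(iii)] Let two states at time \(\theta\) share a boundary \(c\), and let a symbol to the left of \(c\) lie in the
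token \(t\) of one and in a different token \(t'\) of the other. Then \(A(t, \theta)\) and \(A(t', \theta)\) are
disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For \(p \in A(t, \theta)\), glue the state from \(p\) to the end of \(t\) with the range from \(t\) to \(t'\).

(ii) For \(p \in A(t', \theta')\), the run from \(p\) to the end of \(t'\) has the token \(t'\) at time \(\theta'\). A
token determines its past, so that run has the token \(t\) at time \(\theta\). Project to the end of \(t\).

(iii) By gluing, \(t\) is a token of \(S_\theta(p, c)\) for every \(p \in A(t, \theta)\), and likewise \(t'\) for every
\(p \in A(t', \theta)\). Two overlapping spans are not tokens of one state.
\end{proof}

Put \(\eta = 1/(\gamma + 1)\), so that \((1 - \eta)/\eta = \gamma\) and \(\eta \le 1/3\). Let \(X\) cross
\(W = \{x, \dots, y\}\). For \(\theta \le \theta_X\), let \(f_\theta\) and \(g_\theta\) be the tokens of its run at time
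\(\theta\) that contain the symbols \(w_x\) and \(w_{y+1}\). They are the tokens by which the run enters and leaves the
block, and every boundary of \(X \cap W\) lies between them. Write
\[
a_\theta = |A(f_\theta, \theta)|, \quad a^+_\theta = |A(g_\theta, \theta)|, \qquad
b_\theta = |B(g_\theta, \theta)|, \quad b^+_\theta = |B(f_\theta, \theta)|.
\]
By Lemma~\ref{lem:weights}, \(a_\theta \le a^+_\theta\) and \(b_\theta \le b^+_\theta\), and none of the four increases
with \(\theta\).

\begin{definition}[Quiet pairs and signatures]\label{def:quiet}
The pair \((X, W)\) is \emph{left-dominant} at time \(\theta\) if \(a_\theta \ge (1 - \eta)a^+_\theta\), and
\emph{right-dominant} if \(b_\theta \ge (1 - \eta)b^+_\theta\). A step \(\theta \le \theta_X\) is a \emph{left drop} if
\(a_\theta < (1 - \eta)a_{\theta-1}\), and a \emph{right drop} if \(b_\theta < (1 - \eta)b_{\theta-1}\). The pair is
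\emph{quiet} if
\begin{enumerate}
\item[(Q1)] it is left-dominant and right-dominant at time \(\theta_X\);
\item[(Q2)] it is left-dominant at time \(\theta - 1\) whenever step \(\theta\) is a right drop;
\item[(Q3)] it is right-dominant at time \(\theta - 1\) whenever step \(\theta\) is a left drop.
\end{enumerate}
The points \((\lfloor \log_\gamma a_\theta \rfloor, \lfloor \log_\gamma b_\theta \rfloor)\) lie on a monotone lattice
path from \((\lambda, \lambda)\) to \((0, 0)\). Fix one such path. The \emph{signature} is that path together with its
point at time \(\theta_X\).
\end{definition}

There are \(\binom{2\lambda}{\lambda} \le 4^\lambda\) paths of \(2\lambda + 1\) points each, so at most \(\Delta\)
signatures.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
(a) Let the \emph{level} of a number \(v \in [1, n]\) be \(\lfloor \log_{1/(1-\eta)} v \rfloor\). There are
\(\Lambda = O(\gamma \log n)\) levels, and \(v < (1 - \eta)v'\) puts \(v\) on a lower level than \(v'\). If \(W\) lies to
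the left of \(W'\), then at every time the token leaving \(W\) equals or precedes the token entering \(W'\). Hence, by
Lemma~\ref{lem:weights}(i) and its mirror image,
\begin{equation}\label{eq:mono}
a^+_\theta(W) \le a_\theta(W') \quad\text{and}\quad b_\theta(W') \le b_\theta(W).
\end{equation}
The blocks that are not left-dominant at time \(\theta_X\) therefore have their values \(a_{\theta_X}\) on distinct
levels. By symmetry, at most \(2\Lambda\) blocks fail (Q1).

For each block that fails (Q2), choose a step \(\theta\) at which it fails, and label the block by the levels of
\(a_{\theta-1}\) and \(b_\theta\). Let \(W\) lie to the left of \(W'\), with the chosen steps \(\theta\) and \(\theta'\).
If \(\theta' \le \theta\), then \eqref{eq:mono} and monotonicity in time give
\[
a_{\theta-1}(W) < (1 - \eta)\,a^+_{\theta-1}(W) \le (1 - \eta)\,a_{\theta-1}(W') \le (1 - \eta)\,a_{\theta'-1}(W').
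\]
If \(\theta' > \theta\), they give
\[
b_{\theta'}(W') < (1 - \eta)\,b_{\theta'-1}(W') \le (1 - \eta)\,b_\theta(W') \le (1 - \eta)\,b_\theta(W).
\]
In both cases the labels differ. So at most \(\Lambda^2\) blocks fail (Q2), and symmetrically at most \(\Lambda^2\) fail
(Q3). Take \(h = 2\Lambda^2 + 2\Lambda\).

(b) Let \(c \in X \cap X' \cap W\), let \(\theta^*\) be the smaller of the two times, and mark the quantities of \(X'\)
with primes. It suffices to show that \(f_\theta = f'_\theta\) and \(g_\theta = g'_\theta\) for all
\(\theta \le \theta^*\), since by projection the two tokens determine the boundaries between them.

Both equalities hold at time \(0\). Once one of them fails it fails at all later times, because a token determines its
past. By Lemmas~\ref{lem:proj} and~\ref{lem:step}, a step \(\theta \le \theta^*\) with \(k(\theta) \ge c\) changes no run
on a span that ends at or before \(c\). It therefore changes none of \(f\), \(f'\), \(a\), \(a'\). Likewise a step with
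\(k(\theta) \le c\) changes none of \(g\), \(g'\), \(b\), \(b'\). So the two equalities do not first fail at the same
step.

Suppose that one of them fails by time \(\theta^*\). By symmetry let \(f = f'\) fail first. Let \(\theta \le \theta^*\)
be the last time with \(g_\theta = g'_\theta\). Then \(f_\theta \ne f'_\theta\), and Lemma~\ref{lem:weights}(i) and (iii)
give \(a_\theta + a'_\theta \le a^+_\theta\), where \(a^+_\theta\) is common to the two states. Consequently:
\begin{quote}
\((\ast)\) If \((X, W)\) is left-dominant at time \(\theta\), then \((X', W)\) is not, and
\(a_\theta \ge \gamma a'_\theta\). The same holds with the two states exchanged.
\end{quote}

Suppose first that \(\theta = \theta^*\), say \(\theta = \theta_X\). By (Q1) and \((\ast)\),
\(a_{\theta_X} \ge \gamma a'_\theta \ge \gamma a'_{\theta_{X'}}\). The final points of the two signatures then differ in
their first coordinate, a contradiction.

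Suppose now that \(\theta < \theta^*\). Then \(g_{\theta+1} \ne g'_{\theta+1}\), so \(k(\theta + 1) > c\), and step
\(\theta + 1\) leaves \(a\) and \(a'\) unchanged. The mirror images of Lemma~\ref{lem:weights}(ii) and (iii) give
\(b_{\theta+1} + b'_{\theta+1} \le b_\theta = b'_\theta\). Hence the step is a right drop for at least one of the states,
say for \(X\). By (Q2), \((X, W)\) is left-dominant at time \(\theta\). By \((\ast)\), \((X', W)\) is not, so by (Q2) the
step is not a right drop for \(X'\). Thus \(b'_{\theta+1} \ge (1 - \eta)b_\theta\) and
\(b_{\theta+1} \le \eta b_\theta\). Altogether
\[
a_{\theta+1} \ge \gamma a'_{\theta+1} \quad\text{and}\quad b'_{\theta+1} \ge \gamma b_{\theta+1}.
\]
At time \(\theta + 1\) the lattice point of \(X\) is strictly larger than that of \(X'\) in the first coordinate and
strictly smaller in the second. No monotone path contains both, a contradiction.
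\end{proof}

\section{Guides}\label{sec:guides}

Two adjacent spans \((i, j)\) and \((j, k)\) form a \emph{link} if \(S(i, k) = \{i, j, k\}\). By Lemma~\ref{lem:proj} a
sequence of two or more spans is the token sequence of a final state exactly when each is linked to the next.

\begin{definition}[Guide]\label{def:guide}
A \emph{guide} for a window \(Z\) is a pair of partial maps \(\nxt\) and \(\prv\) on the spans of \(Z\) such that
\((t, \nxt(t))\) and \((\prv(t), t)\) are links wherever they are defined. The map \(\nxt\) \emph{misses} a link
\((t, t')\) unless \(\nxt(t) = t'\), and \(\prv\) misses it unless \(\prv(t') = t\). The guide has \emph{error} at most
\(e\) if, for all \(p < q\) in \(Z\), each map misses at most \(e\) links of \(S(p, q)\).
\end{definition}

A guide is stored in sorted arrays, together with the \(2^i\)th iterates of both maps for \(i \le \log n\). We view a set
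of links as a directed graph on spans.

\begin{lemma}[A guide from links]\label{lem:guide}
From a set \(\Gamma\) of links one computes, with \(\Ot(|\Gamma|)\) work and \(\Ot(1)\) depth, a guide each of whose maps
misses at most \(\log n\) links on any path in \(\Gamma\).
\end{lemma}

\begin{proof}
A path that starts at a span \(t\) is the final state between its two ends, so it is determined by its last position. At
most \(n\) paths therefore start at \(t\).

Remove the vertices in rounds. A round removes every \(t\) such that, in the remaining graph, no vertex reachable from
\(t\), including \(t\), has two successors. It sets \(\nxt(t)\) to the remaining successor of \(t\), if there is one.
Pointer jumping carries out a round. A vertex that survives \(r\) rounds reaches a vertex with two successors that
survived \(r - 1\) rounds, so by induction it starts at least \(2^r\) paths. There are thus at most \(\log n + 1\)
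rounds. Along a path the round of removal never increases, and it decreases at every link that \(\nxt\) misses. The map
\(\prv\) is built in the same way on the reversed graph.
\end{proof}

Let \(X\) be a state and \(c \in X\). The \emph{right tree} of \(c\) in \(X\) has the root \(c\) and the other vertices
\(q \in X\) with \(q > c\). The parent of \(q\) is the start of the last token of \(S(c, q)\). That start lies in \(X\),
and by projection the path from the root to \(q\) is \(S(c, q)\). The \emph{left tree} is the mirror image.

\begin{lemma}[Trees]\label{lem:trees}
Given a guide for \(Z\) of error at most \(e\), a state \(X \subseteq Z\) and \(c \in X\), both trees of \(c\) in \(X\)
are computed with \(\Ot(|X|)\) work and \(\Ot(e + 1)\) depth. The output is correct, and the work bound holds, whatever
the error of the guide.
\end{lemma}

\begin{proof}
Consider the right tree, and let \(s\) be the last token of \(S(c, i)\). By Lemma~\ref{lem:proj} the children of \(i\)
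are the \(j \in X\) for which \(s\) and \((i, j)\) form a link. For \(i = c\) they are the \(j \in X\) with
\(S(c, j) = \{c, j\}\). To list them, find by binary search the last \(j^* \in X\) with \(w[i{:}j^*] \in \cF\). All
children lie in \(X \cap [i, j^*]\), which is the state of the span \((i, j^*)\) at the time of \(X\). So one entry of
(T3) is the list of children.

Discover the tree in rounds, starting from the root. A round lists the children of every vertex discovered in the
preceding round. For each child \(j\) of such a vertex \(i\) that is still undiscovered, it follows \(\nxt\) from the
token \((i, j)\) for as long as the tokens end in \(X\), and it discovers \(j\) and all these ends.

By gluing, each token on such a walk is the last token of the final state from \(c\) to its end, so the walk descends in
the tree. If a token of the walk ends in \(X\), all earlier ones do, since that final state lies in \(X\). The length of
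the walk is therefore found by binary search with the iterates of \(\nxt\), and its vertices are produced in parallel.

The discovered set is always closed under taking parents, so the walks of a round lie in disjoint undiscovered subtrees.
Every vertex is discovered once and listed as a child once, which bounds the work. A vertex whose path has \(r\) missed
links is discovered by round \(r + 1\), which bounds the depth.
\end{proof}

The two lemmas already give a simple algorithm, which is efficient when few tokens of the dictionary occur in the text.

\begin{corollary}[All links]\label{cor:lattice}
Let \(P \le 2nM^2\) count the links of the text and its spans \((i, j)\) with \(S(i, j) = \{i, j\}\). Then \(\T^D(w)\) is
computed deterministically with \(\Ot(P)\) work and \(\Ot(1)\) depth.
\end{corollary}

\begin{proof}
Table (T3) at time \(0\) lists these spans and then all links. Lemma~\ref{lem:guide} turns the links into a guide of
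error at most \(\log n\). Apply Lemma~\ref{lem:trees} to the state \(\{0, \dots, n\}\) with \(c = 0\), and read off the
path to \(n\).
\end{proof}

\section{Building a sparse guide}\label{sec:building}

To avoid listing all links, we keep a family of states that between them contain every final state of a window, up to a
few cuts. One round replaces the states by much smaller ones, and collects the links of the final states that are too
large to fit into those. This enlarges the family, and Theorem~\ref{thm:few} then lets us thin it out again. After a few
rounds the states are single positions, and the collected links give the guide.

A \emph{family} is a multiset of states, and its \emph{size} is the sum of their cardinalities. A range of a final state
is \emph{settled} by a set \(\Gamma\) of links if every three consecutive elements of it form a link of \(\Gamma\). A
range of at most two elements is always settled.

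\begin{lemma}[Shrinking]\label{lem:shrink}
Let \(K\) and \(\sigma\) be powers of two, let \(X \subseteq Z\) be a state with \(|X| \le K\sigma\), and let a guide for
\(Z\) of error at most \(e\) be given. With \(\Ot(K^2|X|)\) work and \(\Ot(e + 1)\) depth, a randomized procedure
computes a set \(\Gamma_X\) of links and a family of size \(O(K^2 |X| \log^3 n)\) whose members lie in \(Z\) and have at
most \(\sigma\) elements. With probability at least \(1 - n^{-C}\), for any prescribed constant \(C\), the following
holds for all \(p < q\) in \(X\): the final state \(S(p, q)\) is partitioned into \(O(\log n)\) ranges, each of them
settled by \(\Gamma_X\) or contained in a member of the family.
\end{lemma}

\begin{proof}
If \(|X| \le \sigma\), return \(X\) itself. Assume \(|X| > \sigma\).

\emph{Samples.} For \(i = 0, \dots, \log \sigma\), draw \(\lceil C' 2^{-i} |X| \log n \rceil\) elements of \(X\)
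uniformly and independently. Call them \(i\)-samples, and give each the \emph{budget} \(\min(\sigma, 2^{i+2})\). The
budgets sum to \(O(|X| \log^2 n)\). The samples with \(2^i = \sigma\) are the \emph{anchors}, and there are
\(O(K \log n)\) of them. A run passes through at most \(n\) different sets, so at most \((n + 1)^3\) sets are states. For
a large constant \(C'\), a union bound shows that with the required probability
\begin{quote}
\((\dagger)\) for every \(i\), every state that is contained in \(X\) and has at least \(2^i\) elements contains an
\(i\)-sample.
\end{quote}

\emph{The procedure.} Compute both trees of every anchor by Lemma~\ref{lem:trees}. Let \(\Gamma_X\) consist of the links
formed by two consecutive edges on their root paths, at most one per vertex of each tree. Cut \(X\) into at most \(K\)
\emph{zones}, ranges of \(\sigma\) elements of which the last may be shorter, and put the zones into the family.

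Next take every sample \(a\), with its budget \(\beta\), every anchor \(c\), and every last element \(z\) of a zone with
\(a \le z < c\). Read up to \(\beta\) tokens of \(S(a, c)\) from the left tree of \(c\), by pointer jumping. If
\(|S(a, c) \cap [a, z]| \le \beta\), use Lemma~\ref{lem:rewind} to put into the family the state
\[
Y(a, c, z) = S_\tau(a, c) \cap [a, z], \qquad \tau \text{ the least time at which it has at most \(\beta\) elements}.
\]
Do the same in mirror image. Each triple costs \(\Ot(\beta)\) work and adds at most \(\beta\) to the size, which gives
the stated bounds.

\emph{The partition.} Assume \((\dagger)\), and let \(R = S(p, q) \subseteq X\). If \(|R| > \sigma\), then \(R\) contains
an anchor \(c\). Its parts on the two sides of \(c\) are paths in the trees of \(c\), so \(R\) splits into two settled
ranges.

Otherwise let \(\theta\) be the least time, not before that of \(X\), with \(|S_\theta(p, q)| \le \sigma\). If \(\theta\)
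is the time of \(X\), then \(R\) lies in a range of \(X\) of at most \(\sigma\) elements, and so in two zones. If not,
\(V = S_{\theta-1}(p, q) \subseteq X\) has more than \(\sigma\) elements and contains an anchor \(c\). By
Lemma~\ref{lem:step}, \(S_\theta(p, q)\) is \(V\) less a range. It therefore splits into at most three ranges of \(V\),
each lying on one side of \(c\) and having at most \(\sigma\) elements. As \(R \subseteq S_\theta(p, q)\), it suffices to
partition such a range \(U = \{u_1 < \dots < u_\nu\}\) into \(O(\log n)\) ranges contained in members of the family. By
symmetry let \(u_\nu \le c\).

The element \(u_1\) lies in a zone. Suppose \(u_1, \dots, u_\ell\) are dealt with, and put \(\ell' = \min(\nu, 2\ell)\).
The set \(\{u_1, \dots, u_\ell\}\) is a state. By \((\dagger)\) with \(i = \lfloor \log \ell \rfloor\), it contains a
sample \(a\) of budget \(\beta \ge \min(\sigma, 2\ell) \ge \ell'\). Those of \(u_{\ell+1}, \dots, u_{\ell'}\) that lie in
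the zone of \(u_{\ell'}\) form one range. If any are left, let \(z\) be the last element of the preceding zone. Then
\(a \le z < c\), and by projection
\[
S_{\theta-1}(a, c) \cap [a, z] = V \cap [a, z] \subseteq \{u_1, \dots, u_{\ell'}\}
\]
has at most \(\beta\) elements. So \(Y(a, c, z)\) was put into the family, with \(\tau \le \theta - 1\), and it contains
\(V \cap [a, z]\). This takes care of the elements that were left. Two ranges thus double \(\ell\) or finish \(U\), and
\(2 \log \sigma + 1\) ranges suffice.
\end{proof}

The next lemma is the only place where Theorem~\ref{thm:few} is used, and \(h\) and \(\Delta\) are as there. Its second
term does not depend on the size of the family it starts from.

\begin{lemma}[Thinning]\label{lem:thin}
Let \(\sigma\) be a power of two and \(\mu \ge 1\). Let \(\cX\) be a family of size \(T \le n^{O(1)}\) whose members lie
in \(Z\) and have at most \(\sigma\) elements. With \(\Ot(T)\) work and \(\Ot(1)\) depth one computes a family \(\cY\) of
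such states, of size
\[
O\Bigl(\frac{h \log n}{\mu}\, T + \mu^2 \Delta |Z| \log^2 n\Bigr),
\]
such that every \(X \in \cX\) is partitioned into \(O(h \log n)\) ranges, each a single position or contained in a member
of \(\cY\).
\end{lemma}

\begin{proof}
Halve the set of positions of \(Z\) repeatedly, down to single positions. This gives a binary tree of blocks with
\(O(\log n)\) layers, the blocks of a layer being disjoint. For \(X \in \cX\) and a block \(W\) of the tree that meets
\(X\), let \(2^i\) be the least power of two that is at least \(|X \cap W|\). The \emph{snapshot} \(X[W]\) is the first
set in the history of \(X\) in \(W\) that has at most \(2^i\) elements. It is a state, and
\[
X \cap W \subseteq X[W], \qquad |X[W]| \le 2^i \le \sigma, \qquad |X[W]| < 2\,|X \cap W|.
\]
Lemma~\ref{lem:rewind} computes all snapshots with \(\Ot(T)\) work. Two states with the same ends belong to one run, so
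they are equal as sets when they have the same cardinality. Equal snapshots of a block are therefore found by sorting.

Call \(W\) \emph{large} for \(X\) if \(|X \cap W| > |X|/\mu\). A large block is \emph{common} for \(X\) if at least
\(\mu\) members of \(\cX\) have the snapshot \(X[W]\) at \(W\), and \emph{rare} otherwise. The family \(\cY\) is formed
as follows.
\begin{itemize}
\item If some layer has more than \(h + 2\) rare blocks for \(X\), put \(X\) itself into \(\cY\).
\item Otherwise descend from the root, splitting every rare block of more than one position. The descent stops at
\(O(h \log n)\) blocks, which partition \(X\). At a block that meets \(X\) and is not large, put \(X \cap W\) into
\(\cY\). At a common block put \(X[W]\) into \(\cY\), only once for all the members that share it. A rare block at which
the descent stops is a single position.
\end{itemize}
The partitions are as required, and it remains to bound the size. The blocks that are not large contribute
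\(O(h \log n)\,|X|/\mu\) for each \(X\). All snapshots together, counted with multiplicity, have size \(O(T \log n)\), so
the common ones contribute \(O(T \log n/\mu)\).

For the members kept whole, call a snapshot at \(W\) \emph{quiet} if it equals \(X[W]\) for some \(X \in \cX\) with
\((X, W)\) quiet. Fix \(W\) and \(i\), and choose one such \(X\) for each of the distinct quiet snapshots that arise with
this \(i\). If two chosen states had the same signature and a common boundary in \(W\), then by Theorem~\ref{thm:few}(b)
they would have the same history in \(W\), and hence the same snapshot. So each position of \(W\) lies in at most
\(\Delta\) chosen states, and these snapshots have total size at most \(2\Delta|W|\). Summing over \(i\) and \(W\), the
distinct quiet snapshots have total size \(O(\Delta |Z| \log^2 n)\).

A member \(X\) that is kept whole has more than \(h + 2\) rare blocks in one layer. It crosses all but at most two of
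them, so by Theorem~\ref{thm:few}(a) one of them, \(W\), forms a quiet pair with \(X\). Charge \(X\) to the snapshot
\(X[W]\). As \(W\) is large, \(|X| < \mu\,|X[W]|\). As \(W\) is rare, fewer than \(\mu\) members are charged to that
snapshot. The members kept whole thus have size \(O(\mu^2 \Delta |Z| \log^2 n)\).
\end{proof}

\begin{theorem}[Almost linear work]\label{thm:main}
Let \(D\) be any dictionary, preprocessed as in Section~\ref{sec:tables}. For every text \(w\) of \(n\) symbols and every
integer \(1 \le d \le \log n\), a randomized algorithm computes \(\T^D(w)\), and the last token of the tokenization of
every prefix of \(w\), with work
\[
16^d\, n^{1 + 8/d}\, (\log n)^{O(1)}.
\]
Its output is always correct. With probability at least \(1 - n^{-C}\), for any prescribed constant \(C\), its depth is
\((2^d \log n)^{O(d)}\). The constants do not depend on \(D\).
\end{theorem}

\begin{proof}
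Let \(s_0\) be the least power of two above \(n\), and put \(K = 2^{\lceil (\log s_0)/d \rceil} = O(n^{1/d})\). Put
\(s_{j+1} = \max(1, s_j/K)\), so that \(s_d = 1\). Take \(\gamma = 2^d\) in Theorem~\ref{thm:few}, which gives
\(h = O(4^d \log^2 n)\) and \(\Delta = O(n^{2/d} \log n)\). Let \(\mu = C_1 K^2 h \log^4 n\) for a large constant
\(C_1\). Let \(H = O(h \log^2 n)\) be the product of the two bounds on the numbers of ranges in
Lemmas~\ref{lem:shrink} and~\ref{lem:thin}, and put
\[
e = H^d (\log n + 2) = (2^d \log n)^{O(d)}.
\]
We compute a guide of error at most \(e\) for every window, from the smallest up, handling all windows of one level in
parallel. A window of one symbol gets the empty guide.

\emph{One window.} Let the halves of \(Z\) have their guides. A final state in \(Z\) consists of a final state in each
half and at most one token that straddles the midpoint. The union of the two guides is therefore a guide for \(Z\) of
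error at most \(2e + 2\). We use this provisional guide in all calls of Lemma~\ref{lem:shrink} for \(Z\).

Let \(\cX_0\) consist of the single state at time \(0\) that contains all positions of \(Z\), and let \(\Gamma\) be
empty. For \(j = 0, \dots, d - 1\), apply Lemma~\ref{lem:shrink} with \(\sigma = s_{j+1}\) to all members \(X\) of
\(\cX_j\) in parallel, and add the sets \(\Gamma_X\) to \(\Gamma\). Apply Lemma~\ref{lem:thin} to the union of the
families returned, and call the result \(\cX_{j+1}\). The members of \(\cX_j\) have at most \(s_j \le K s_{j+1}\)
elements, as Lemma~\ref{lem:shrink} requires.

Suppose that all calls of Lemma~\ref{lem:shrink} succeed. We claim that after \(j\) rounds every final state in \(Z\) is
partitioned into at most \(H^j\) ranges, each settled by \(\Gamma\) or contained in a member of \(\cX_j\). This is clear
for \(j = 0\). An unsettled range contained in \(X \in \cX_j\) is, by projection, the final state between two elements of
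\(X\). Lemma~\ref{lem:shrink} partitions it. Each part that is not settled lies in a member of the family that is then
thinned, and the partition of that member partitions the part. This proves the claim.

The members of \(\cX_d\) are single positions, so after \(d\) rounds all ranges are settled. Build a new guide from
\(\Gamma\) by Lemma~\ref{lem:guide}. On a final state each of its maps misses at most \(\log n\) links inside a range,
and at most two links at each cut between ranges. Its error is thus at most \(e\).

\emph{Work.} Let \(T_j\) be the size of \(\cX_j\). By the two lemmas and the choice of \(\mu\),
\[
T_{j+1} \le O\Bigl(\frac{h \log n}{\mu}\, K^2 \log^3 n\Bigr) T_j + O(\mu^2 \Delta |Z| \log^2 n)
\le \frac{T_j}{2} + O(\mu^2 \Delta |Z| \log^2 n).
\]
Hence \(T_j = \Ot(K^4 h^2 \Delta |Z|)\) for all \(j\), whatever the random choices. Round \(j\) costs \(\Ot(K^2 T_j)\)
work, which also bounds the number of links it adds. There are \(d \le \log n\) rounds, and the windows have
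\(O(n \log n)\) positions in total. The work is therefore
\[
\Ot(K^6 h^2 \Delta\, n) = \Ot(16^d\, n^{1 + 8/d}).
\]
In particular all families have size polynomial in \(n\), as Lemma~\ref{lem:thin} requires.

\emph{Depth and output.} There are polynomially many calls of Lemma~\ref{lem:shrink}, each with fresh random choices, so
all of them succeed with the required probability. In that case each of the \(d\) rounds on each of the \(O(\log n)\)
levels of windows has depth \(\Ot(e)\). Finally, Lemma~\ref{lem:trees} with the guide for \([0, n]\) gives the right tree
of \(0\) in \(\{0, \dots, n\}\). This tree holds the last token of every prefix, and pointer jumping extracts the path to
\(n\). A failed call can only raise the error of a guide, and by Lemma~\ref{lem:trees} that affects neither the output
nor the work bound.
\end{proof}

\begin{corollary}[Two settings]\label{cor:main}
For every fixed \(\varepsilon > 0\), byte-pair tokenization under a preprocessed dictionary takes
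\(O(n^{1+\varepsilon})\) work and, with high probability, depth \((\log n)^{O(1/\varepsilon)}\). With the same tables it
also takes \(n \cdot 2^{O(\log^{2/3} n)}\) work and, with high probability, depth \(2^{O(\log^{2/3} n)}\).
\end{corollary}

\begin{proof}
Take \(d = \lceil 9/\varepsilon \rceil\) and \(d = \lceil \log^{1/3} n \rceil\).
\end{proof}

\section{Training}\label{sec:training}

Training on a corpus, a list of strings, repeatedly merges all occurrences of a most frequent adjacent pair
\citep{sennrich2016}. Ties may be broken by any rule computable in polynomial time. Here a merge affects the choice of
later merges through global counts, and that is enough to make the loop sequential unless \(\NC = \mathrm{P}\).

\begin{proposition}[Training is P-complete]\label{prop:train}
Given a corpus over an unbounded alphabet and two pairs of symbols, deciding whether training merges the first pair
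before the second is P-complete under logarithmic-space reductions.
\end{proposition}

\begin{proof}
The problem is in P. For hardness we use that it is P-complete to decide whether a vertex belongs to the
lexicographically first maximal independent set of a graph, even a bipartite one \citep{miyano1989,greenlaw1995}.

Let the vertices be \(1, \dots, \nu\), and put \(F = (\nu + 1)(\nu + 3)\). Give a left vertex \(v\) the pair
\(P_v = (a_v, \#)\) and a right vertex the pair \(P_v = (\#, a_v)\). For every edge from a left \(u\) to a right \(v\),
put \(\nu + 1\) copies of \(a_u \# a_v\) into the corpus. Add copies of the two-symbol strings \(P_v\) until \(P_v\)
occurs exactly \(F - v\) times. Add \(F - \nu - 1\) copies of a marker pair of two new symbols.

Merging \(P_u\) lowers the count of \(P_v\) below that of the marker for every neighbor \(v\), and changes the count of
no other \(P_v\). The pairs it creates occur \(\nu + 1\) times, also less often than the marker. So until the marker is
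merged, training takes the least vertex that is neither merged nor adjacent to a merged one, and there are no ties. Hence
\(P_v\) is merged before the marker exactly when \(v\) is in the independent set.
\end{proof}

\section{Related work}\label{sec:related}

The semantics is that of \citet{berglund2023}, who bound the effect of appending and ask about prepending.
\citet{nidhogg2026} answers that question and ties a finite reach to dense cuts. When the reach is infinite, the planner
described there tests cuts as they occur and keeps a sequential fallback. Theorem~\ref{thm:main} needs no cuts. From that
paper we take the projection argument and the episodes. The characterization of tokenizations by adjacent pairs is due to
\citet{vanantwerpen2024} and \citet{vieira2025}. Together with parallel reachability it already gives some \(\NC\)
algorithm once the admissible tokens and pairs are known, so the new part of Theorem~\ref{thm:nc} is that they need not
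be known.

On the sequential side, \citet{jiang2026} compute the last token of every prefix in \(O(\log^2 M)\) time per symbol, and
\citet{verma2026} lower this to \(O(\log M)\). Their prefix tree of tokens is the right tree of Section~\ref{sec:guides}
for the whole text. Each vertex is found there from the earlier ones. \citet{dalirrooyfard2026} treat online tokenization
with optimal delay.

Tokenizers for GPUs \citep{you2025,kadamba2026,kovilur2026} parallelize the work inside the merge loop and across chunks,
and \citet{zhang2026toktier,zhang2026delta} build exact parallel systems for whole pipelines. These works aim at
throughput on given vocabularies. We know of no earlier exact algorithm with polylogarithmic depth whose work per symbol
is subpolynomial for every dictionary, and of no earlier statement like Theorem~\ref{thm:few}.

The closest result outside tokenization is that of \citet{bateni2024}, who put average-linkage clustering on paths in
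\(\NC\), with near-linear work, when the weights have polynomial aspect ratio. Their algorithm uses the monotone decrease
of the largest similarity. Theorem~\ref{thm:nc} covers any linkage on a path with no such assumption, at polynomial work.
Proposition~\ref{prop:train} is in the line of the P-completeness of adaptive dictionary compression
\citep{deagostino1994}.

Several tools are standard. The links form a graph with at most one path between any two vertices, a mangrove in the
sense of \citet{allender1998}, and the rounds of Lemma~\ref{lem:guide} are tree contraction \citep{miller1985} on such a
graph. Hitting long paths with random samples goes back to \citet{ullman1991}, and selection in sorted arrays to
\citet{frederickson1982}. The two-coordinate labels in Theorem~\ref{thm:few}(a) follow the usual proof of the theorem of
\citet{erdos1935}.

\section{Limitations}\label{sec:limitations}

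The tables of Section~\ref{sec:tables} are computed once per dictionary, serve every text and every \(\varepsilon\), and
have polynomial size. They are far from linear in \(\|D\|\). Whether almost linear work is possible with the
preprocessing counted in is open, and the obstacle in our proof is the listing of children by (T3). All costs are in the
dictionary written out.

The exponent of the depth grows with \(1/\varepsilon\), because every round multiplies the number of ranges. We do not
obtain \(\Ot(n)\) work together with polylogarithmic depth, and we do not derandomize Lemma~\ref{lem:shrink}.
Theorem~\ref{thm:main} is a worst-case bound that is uniform over dictionaries. When tokens are short,
Corollary~\ref{cor:lattice} does less work, and it is the natural candidate for use. None of the algorithms has been
implemented. The results concern the merge stage, and pre-tokenizers are not modeled.

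\section{Conclusion}

An infinite ripple rules out a guaranteed spacing of safe cuts, but it does not make byte-pair encoding sequential. For
every dictionary the tokenization is in \(\NC\), and after preprocessing it takes polylogarithmic depth with work within
\(n^\varepsilon\) of linear. The reason is that the contexts on the left and on the right of a run can interact in only a
few blocks, and elsewhere a surviving boundary leaves few possible histories. Unless \(\NC = \mathrm{P}\), the inherently
sequential part of byte-pair encoding is learning the dictionary.

\end{document}
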